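\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mb}{\bar m}
\newcommand{\mS}{m_\Sigma}
\begin{document}

\begin{center}
{\bf\Large Helicity Suppression in Radiative Emission of Neutrino Pairs\\[2mm]
and Light Sterile Neutrinos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A sterile neutrino with a mass at the eV scale is known to change the photon
spectrum in Radiative Emission of Neutrino Pair (RENP) in atoms by a few per
cent at most. We show that this limitation is a property of the atomic current
used, and that it can be removed. For any number of sterile neutrinos and any
electron spin transition, the ratio of the heavy to the light neutrino emission
rates cannot exceed approximately $2\Theta/3$, where $\Theta$ is the total
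active-sterile mixing. We construct a configuration in which rotational symmetry
forces the pair to be emitted at rest with zero angular momentum. The light
neutrinos are then helicity suppressed. For $m_4=1$~eV, a pair energy of 2~eV
and normal hierarchical light neutrinos, the ratio is at least
$186\,\Theta(1-\Theta)$ in the Dirac case and half of that in the Majorana case,
for all values of the CP violation phases. No other axial current gives a larger
ratio. The sterile neutrino can thus dominate the process, and the number of
events needed to establish it falls by three to four orders of magnitude. The
price is a smaller weak matrix element, which we estimate for Yb.
\end{abstract}

\section{Introduction}

The mixing of three flavour neutrinos accounts for the solar, atmospheric,
reactor and accelerator oscillation data. It requires three light states
$\nu_{1,2,3}$, the heaviest of which has a mass of at least 0.05~eV
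(see, e.g., \cite{PDG}). Whether there are further, mostly sterile, states with
masses at the eV scale is an experimental question. The MicroBooNE
\cite{MicroBooNE} and KATRIN \cite{KATRIN} results exclude most of the parameter
space in which one such state could explain the short baseline anomalies. Smaller
mixings remain possible, and the mixing with $\nu_\tau$ is the least constrained.

A probe which involves all three flavours and does not rely on oscillations is
the radiative emission of neutrino pair (RENP) in atoms,
$|e\rangle\to|g\rangle+\gamma+\nu_i+\nu_j$, amplified by macro-coherence
\cite{Yoshimura,Fukumi,DPSTY,Song}. Its sensitivity to a fourth neutrino $\nu_4$
was studied by Dinh and Petcov \cite{DP}. They found numerically that the
emission of $\nu_4$ is at least 10--20 times rarer than that of the pair
$\nu_1+\nu_2$, and concluded that its detection calls for a very precise
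measurement and calculation of the spectral rate. Huang, Sasao, Xing and
Yoshimura \cite{HSXY} considered states too heavy to be emitted, and also found
effects of the size of the mixing. Both studies use the electron spin current.

In the present article we allow the atomic current and the momentum of the pair
to be arbitrary, and obtain the following results in the ``$3+N$'' scheme:\\
i) a sharp upper limit on the sterile neutrino signal, valid for every spin
transition, eq.~(\ref{ceiling});\\
ii) a lower limit on the signal in the channel in which the pair has zero angular
momentum, eq.~(\ref{main}), which for $m_4\sim1$~eV exceeds the former by about
two orders of magnitude;\\
iii) an atomic configuration which selects this channel to all orders in the
multipole expansion, eq.~(\ref{pure}).

Three ingredients are taken from earlier work. The use of helicity suppression to
expose heavy neutrinos is due to Shrock \cite{Shrock}, who proposed it for
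charged meson decays; the neutral current analogue is $\pi^0\to\nu\bar\nu$
\cite{HH}. The control of the pair momentum by a spatial phase imprinted on the
target was introduced in \cite{ISP}. RENP through the time component of a current
was considered for the vector current in \cite{YS}, and for the electron axial
charge by Tashiro et al.\ \cite{Tashiro}. The three-neutrino rate formula of
\cite{Tashiro} contains the helicity suppressed rate as a limiting case. It was
applied there to the light neutrino thresholds, and a subleading spatial current
was dropped. For our purpose even a spatial current of a few per cent in
amplitude matters, and it has to be eliminated. To our knowledge, neither this
elimination nor the resulting enhancement of the sterile neutrino signal has been
discussed before.

\section{$N$ Sterile Neutrinos: the $3+N$ Model}

Let $U$ be the unitary mixing matrix of $3+N$ Dirac or Majorana neutrinos. The
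index $h=4,\dots,3+N$ labels the heavy states. We define
\be
\mb=\max(m_1,m_2,m_3)<m_h\,,\qquad \mS^2=m_1^2+m_2^2+m_3^2\,,
\ee
\be
\Theta_i=\sum_{l=e,\mu,\tau}|U_{li}|^2\le 1\,,\qquad \Theta=\sum_h\Theta_h\,,
\ee
and assume $\Theta<1$. The pair $\nu_i+\nu_j$ couples to the electron axial
current with the strength \cite{DP}
\be
a_{ij}=U^*_{ei}U_{ej}-\frac12\sum_{l=e,\mu,\tau}U^*_{li}U_{lj}
=\frac12\,(V^\dagger DV)_{ij}\,,\qquad D={\rm diag}(1,-1,-1)\,,
\label{aij}
\ee
where $V$ consists of the three active rows of $U$. Since $VV^\dagger=1$ and
$D^2=1$, the Hermitian matrix $a$ satisfies $a^2=V^\dagger V/4$. This identity
and the Schwarz inequality give
\be
\sum_j|a_{ij}|^2=\frac{\Theta_i}{4}\,,\qquad
\sum_{ij}|a_{ij}|^2=\frac34\,,\qquad
|a_{ij}|^2\le\frac{\Theta_i\Theta_j}{4}\,.
\label{sumrule}
\ee
Let $W_H$ be the sum of $|a_{ij}|^2$ over the ordered pairs with at least one
heavy member, and $W_\ell$ the sum over the light pairs. It follows from
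eq.~(\ref{sumrule}) that $W_H=\Theta/2-\sum_{hh'}|a_{hh'}|^2$ and that
\be
W_H\le\frac\Theta2\,,\qquad W_\ell\ge\frac34-\frac\Theta2\,,\qquad
\sum_{j\le3}|a_{hj}|^2\ge\frac{\Theta_h(1-\Theta)}{4}\,.
\label{weights}
\ee
These relations do not involve the CP violation phases or the way in which
$\Theta_h$ is shared among the flavours.

For comparison with \cite{DP} we use the two $3+1$ parameter sets adopted there,
although they are now disfavoured. With $\theta_{34}=0$ one has
$\Theta=\sin^2\theta_{14}+\cos^2\theta_{14}\sin^2\theta_{24}$, and the sets
correspond to
\be
\Theta=0.0514\,,\ \ m_4^2=0.93~{\rm eV^2}\quad{\rm (A)}\,;\qquad
\Theta=0.0403\,,\ \ m_4^2=1.60~{\rm eV^2}\quad{\rm (B)}\,.
\ee
We also consider smaller values of $\Theta$. Unless stated otherwise, the
lightest mass is set to zero in the numerical examples. The mass splittings used
in \cite{DP} then give $\mb=0.0497$~eV and $\mS^2=2.545\times10^{-3}~{\rm eV^2}$
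for the normal hierarchical (NH) spectrum, and $\mb=0.0492$~eV and
$\mS^2=4.765\times10^{-3}~{\rm eV^2}$ for the inverted hierarchical (IH) one.

\section{The Process of RENP Involving a General Atomic Current}

Consider a target of number density $n$ and volume ${\cal V}$, in which the
coherence between $|e\rangle$ and $|g\rangle$ has the spatial dependence
$e^{i{\bf p}_{eg}\cdot{\bf x}}$. If the trigger photon has energy $\omega$ and
momentum ${\bf k}$, the pair carries the four-momentum \cite{ISP}
\be
q=(q_0,{\bf q})=(\epsilon_{eg}-\omega,\ {\bf p}_{eg}-{\bf k})\,,\qquad s=q^2\,,
\ee
where $\epsilon_{eg}$ is the level spacing. The atomic part of the amplitude is
a complex four-vector $J^\mu$. It is the second order matrix element of the
electron axial current and the photon coupling, and includes the trigger field
and the coherence. The vector currents are dealt with in Sections
\ref{sec:spin} and \ref{sec:atom}. The amplitude is proportional to
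\be
\frac{G_F}{\sqrt2}\,J_\mu\,\bar u_i(p)\gamma^\mu
\left[a_{ij}(1-\gamma_5)-\delta_M\,a^*_{ij}(1+\gamma_5)\right]v_j(p')\,,
\ee
with $\delta_M=0$ for Dirac and $\delta_M=1$ for Majorana neutrinos. We sum over
the spins and over the ordered pairs $(i,j)$, with a factor $1/2$ in the Majorana
case. The photon spectral rate is then
$\Gamma=G_F^2n^2{\cal V}R/(2\pi)$, where $R=\sum_{ij}R_{ij}$ and
\be
R_{ij}=\Delta_{ij}\Big\langle |a_{ij}|^2\big(2\,{\rm Re}[(p\cdot J)(p'\cdot J^*)]
-(p\cdot p')\,J\cdot J^*\big)
+\delta_M\,m_im_j\,{\rm Re}(a_{ij}^2)\,J\cdot J^*\Big\rangle .
\label{Rij0}
\ee
The brackets denote the average over directions in the rest frame of the pair,
in which the term with the Levi-Civita tensor drops out. The phase space factor is
\be
\Delta_{ij}=\sqrt{(1-y)(1-z)}\,,\qquad
y=\frac{(m_i+m_j)^2}{s}\,,\qquad z=\frac{(m_i-m_j)^2}{s}\le y\,,
\ee
for $y<1$, and $\Delta_{ij}=0$ otherwise.

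In the same frame let $J_L$ be the time component of $J^\mu$ and ${\bf J}_T$ its
spatial part. They create pairs with total angular momentum 0 and 1,
respectively. In covariant form,
\be
|J_L|^2=\frac{|q\cdot J|^2}{s}\,,\qquad |J_T|^2=|J_L|^2-J\cdot J^*\,.
\ee
The interference of the two parts is odd in ${\bf p}$ and averages to zero. The
coefficients of $|a_{ij}|^2|J_L|^2$ and $|a_{ij}|^2|J_T|^2$ inside the brackets
are $EE'-{\bf p}^2$ and $EE'+{\bf p}^2/3$. Using
\be
EE'=\frac s4(1-yz)\,,\qquad {\bf p}^2=\frac s4(1-y)(1-z)\,,\qquad
m_im_j=\frac s4(y-z)\,,
\ee
we obtain
\begin{align}
R_{ij}&=\frac s3\,|a_{ij}|^2\big[\,w_{ij}f(y,z)+(1-w_{ij})f(z,y)\,\big]\,,
\label{Rij}\\
f(y,z)&=\Delta_{ij}\Big[(1-y)\Big(1+\frac z2\Big)|J_T|^2
+\frac32\,y(1-z)\,|J_L|^2\Big]\,.
\label{f}
\end{align}
Here $w_{ij}=1/2$ for Dirac neutrinos and
$w_{ij}=({\rm Re}\,a_{ij})^2/|a_{ij}|^2$ for Majorana neutrinos. In both cases
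$0\le w_{ij}\le1$, so that every term is non-negative.

Separating the light pairs from those which contain a heavy neutrino, we write
\be
R=R_\ell+R_H\,,\qquad R_{\ell,H}=T_{\ell,H}(s)\,|J_T|^2+L_{\ell,H}(s)\,|J_L|^2\,.
\label{TL}
\ee
The functions $T$ and $L$ contain no atomic physics. Our measure of the sterile
neutrino signal is $R_H/R_\ell$.

For ${\bf p}_{eg}=0$ and a unit spatial vector ${\bf J}$ averaged over
directions, one has $|J_L|^2=\omega^2/(3s)$ and $|J_T|^2=1+\omega^2/(3s)$. With
these values $R/(\epsilon_{pg}-\omega)^2$ is the spectral function $I(\omega)$ of
\cite{DP}, $\epsilon_{pg}$ being the energy of the intermediate level.

\section{The Photon Spectral Rate in the Case of the ``$3+N$'' Scheme}

\subsection{The Spin Current: An Upper Limit on the Signal}
\label{sec:spin}

The electron spin current has $J^0=0$. More generally, suppose that
$J\cdot J^*\le0$, i.e., $|J_L|\le|J_T|$, and put $\sigma=(y+z)/2$. For an open
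channel $1-y\le\Delta_{ij}\le1-\sigma$. Replacing $|J_L|$ by $|J_T|$ in
eq.~(\ref{f}) gives
\be
f(y,z)\le\Delta_{ij}(1+\sigma-2yz)|J_T|^2\le(1-\sigma^2)|J_T|^2\le|J_T|^2\,,
\ee
while dropping the term with $J_L$ gives $f(y,z)\ge(1-y)^2|J_T|^2$. Both limits
hold also for $f(z,y)$. Therefore
\be
\frac s3\,|a_{ij}|^2|J_T|^2(1-y)_+^2\le R_{ij}\le\frac s3\,|a_{ij}|^2|J_T|^2\,,
\label{sandwich}
\ee
where $(x)_+=\max(x,0)$. For the light pairs $y\le4\mb^2/s$. Combining
eqs.~(\ref{weights}) and (\ref{sandwich}) we find, for $s>4\mb^2$,
\be
\frac{R_H}{R_\ell}\le\frac{2\Theta}{3-2\Theta}\Big(1-\frac{4\mb^2}{s}\Big)^{-2}\,,
\label{ceiling}
\ee
\be
\Big(1-\frac{2\Theta}{3}\Big)\Big(1-\frac{4\mb^2}{s}\Big)^2
\le\frac{R}{s|J_T|^2/4}\le1\,.
\label{total}
\ee
These limits hold for any atom, polarisation and ${\bf p}_{eg}$, and survive the
summation over magnetic sublevels. The limit (\ref{ceiling}) is sharp. It is
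approached for $s\gg m_4^2$ in the $3+1$ model with $|U_{e4}|^2=\Theta/2$, for
which $a_{44}=0$.

The vector currents of the electrons and of the nucleus offer no way out. They
are conserved, so $J_L=0$, and they couple through a matrix $V^\dagger gV$ with
$g$ real and diagonal. Now $W_H\le2\Theta\max g_l^2$ and
$W_H+W_\ell\ge\max g_l^2$. For $\Theta<1/2$ each of them thus obeys
eq.~(\ref{ceiling}) with $3-2\Theta$ replaced by $1-2\Theta$.

For $\mb\to0$ and to first order in $\Theta$, eq.~(\ref{Rij}) gives, for any
current,
\be
R=\frac s4\Big(1-\frac{2\Theta}{3}\Big)|J_T|^2
+\sum_h\frac{\Theta_h}{12}(1-x_h)_+^2
\Big[s(2+x_h)|J_T|^2+3m_h^2|J_L|^2\Big]\,,
\label{closed}
\ee
with $x_h=m_h^2/s$. As a check, take the Yb transition of \cite{DP}
($\epsilon_{eg}=2.14349$~eV, $\epsilon_{pg}=2.23072$~eV) at $\omega=0.8$~eV, with
$m_4^2=0.93~{\rm eV^2}$. Equation (\ref{closed}) lowers $I(\omega)$ by
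$0.105\,\Theta$. This equals 0.0054 for the set A, and 0.0104 if in addition
$\sin^2\theta_{34}=0.05$, so that $\Theta=0.099$. The range 0.005--0.010 found
numerically in \cite{DP} is reproduced.

\subsection{The RENP Phenomenology of the Spin-Zero Channel}

The last term in eq.~(\ref{closed}) has no counterpart for massless neutrinos.
It is isolated when $J^\mu\propto q^\mu$, for then $J_T=0$ and
$R_H/R_\ell=L_H/L_\ell$. We now bound this ratio without expanding in the masses
or in the mixing. According to eqs.~(\ref{Rij}) and (\ref{f}), a given pair
contributes to $L=L_\ell+L_H$ the amount
\be
L_{ij}=\frac s2\,|a_{ij}|^2\Delta_{ij}
\big[\,w_{ij}\,y(1-z)+(1-w_{ij})\,z(1-y)\,\big]\,.
\label{Lij}
\ee

The square bracket is at most $(y+z)/2$ for Dirac neutrinos, and at most
$y\le y+z$ for Majorana neutrinos. Hence
$L_{ij}\le(1+\delta_M)|a_{ij}|^2(m_i^2+m_j^2)/2$. Summing over the light pairs
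with the help of eq.~(\ref{sumrule}), we get
\be
L_\ell\le(1+\delta_M)\sum_{i\le3}m_i^2\sum_{j\le3}|a_{ij}|^2
\le\frac{1+\delta_M}{4}\,\mS^2\,.
\label{Llight}
\ee
The same limit applies to the whole of $L$ in the absence of sterile neutrinos.

On the other hand, $y(1-z)\ge z(1-y)$, so the square bracket is at least
$z(1-y)$. Together with $\Delta_{ij}\ge1-y$ this gives, for $j\le3$,
\be
L_{hj}=L_{jh}\ge\frac12\,|a_{hj}|^2(m_h-\mb)^2
\Big(1-\frac{(m_h+\mb)^2}{s}\Big)_+^2\,.
\ee
We sum over $j$ using the last relation in eq.~(\ref{weights}), discard the
non-negative contributions of the pairs of two heavy neutrinos, and divide by
eq.~(\ref{Llight}). This yields our main result:
\be
\boxed{\ \frac{R_H}{R_\ell}\bigg|_{J\propto q}\ge r_{\min}\equiv
\frac{1-\Theta}{(1+\delta_M)\,\mS^2}\sum_h\Theta_h\,(m_h-\mb)^2
\Big(1-\frac{(m_h+\mb)^2}{s}\Big)_+^2\ }
\label{main}
\ee
It is valid for any $N$, either mass ordering and all values of the Dirac and
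Majorana phases. In particular, no choice of the phases can cancel the signal,
and a state mixed only with $\nu_\tau$ obeys the same limit as one mixed with
$\nu_e$.

Little is lost in deriving eq.~(\ref{main}). For Dirac neutrinos, to leading
order in $\Theta$, $\mb/m_h$ and $\mb^2/s$, eq.~(\ref{Lij}) gives
\be
4L(s)\cong\mS^2+\sum_h\Theta_h\,m_h^2\Big(1-\frac{m_h^2}{s}\Big)_+^2\,.
\label{shape}
\ee
The function $L(s)$ is flat below $s=m_4^2$ and rises above this threshold
towards a second plateau. The position of the step gives $m_4$ and its height
gives $\Theta_4$. A larger light neutrino mass raises the whole curve and
cannot imitate the step.

The choice $J\propto q$ is also the best possible. By eq.~(\ref{TL}), for an
arbitrary axial current $R_H/R_\ell$ is a weighted mean of $T_H/T_\ell$ and
$L_H/L_\ell$. The first of these obeys eq.~(\ref{ceiling}). Whenever $r_{\min}$
exceeds the right-hand side of eq.~(\ref{ceiling}), the maximum of $R_H/R_\ell$
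at the given $s$ is therefore attained if and only if $J_T=0$.

For $m_4=1$~eV, $\sqrt s=2$~eV and the NH spectrum,
$r_{\min}=186\,\Theta(1-\Theta)/(1+\delta_M)$. Further values are given in
Table~\ref{tab}. For the set A, $\nu_4$ is emitted at least 8.8 (4.4) times more
often than all the light Dirac (Majorana) pairs together, whereas with a spin
current the ratio is below 0.037. For all the entries the gain is a factor of at
least 240 in the NH Dirac case, and at least 65 in the IH Majorana case. It
decreases as the lightest mass grows. For Dirac neutrinos with $m_1=0.1$~eV,
$m_4=1$~eV and $\sqrt s=2$~eV one still has $r_{\min}>11\,\Theta(1-\Theta)$.

\begin{table}[t]
\centering
\caption{\label{tab}The signal in the $3+1$ model. The spin current limit is
eq.~(\ref{ceiling}) at $s=m_4^2$, and hence holds at every $s$ at which $\nu_4$
can be emitted. The values of $r_{\min}$ are for $\sqrt s=2$~eV and Dirac
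neutrinos, and should be halved for Majorana neutrinos. The last two columns give
the number of events for $Z=5$ from eqs.~(\ref{Nspin}) and (\ref{Nzero}); the
last one is for NH Dirac (Majorana) neutrinos.}
\vspace{2mm}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\Theta$ & $m_4^2$ [eV$^2$] & $R_H/R_\ell$, spin & $r_{\min}$, NH & $r_{\min}$, IH
& ${\cal N}$, spin & ${\cal N}$, $J\propto q$\\ \hline
0.0514 (A) & 0.93 & $<0.037$ & 8.8 & 4.7 & $>1.9\times10^4$ & 9 (15)\\
0.0403 (B) & 1.60 & $<0.028$ & 7.2 & 3.8 & $>3.2\times10^4$ & 11 (17)\\
$10^{-2}$ & 1 & $<0.0069$ & 1.8 & 0.98 & $>5.5\times10^5$ & 32 (72)\\
$10^{-3}$ & 1 & $<0.00069$ & 0.18 & 0.099 & $>5.6\times10^7$ & 910 (3300)\\ \hline
\end{tabular}
\end{table}

\subsection{Selecting the Spin-Zero Channel in an Atomic Transition}
\label{sec:atom}

The condition $J\propto q$ is met if ${\bf q}=0$ and ${\bf J}=0$. All the other
weak currents of the atom must vanish as well. We show next that this can be
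enforced by symmetry.

Take an atom with a spinless nucleus, a level $|g\rangle$ of angular momentum 0,
and a level $|e\rangle$ of angular momentum 1 and the same parity. Let
$|e_x\rangle$ be the sublevel with zero projection on the $x$ axis. We choose the
$e_x$--$g$ coherence and the trigger field to be standing waves with common nodes:
\be
\rho_{eg}({\bf x})=\rho_0\cos kz\,,\qquad
{\bf E}({\bf x})=E_0\,\hat{\bf x}\cos kz\,,\qquad 2k>q_0\,,
\label{standing}
\ee
where $z$ now denotes the coordinate. For $k=\omega$ the last condition reads
$\omega>\epsilon_{eg}/3$.

To first order in the trigger field, the induced weak current has Fourier
components with ${\bf q}=0$ and ${\bf q}=\pm2k\hat{\bf z}$. The latter have
$s=q_0^2-4k^2<0$ and cannot create a pair. The component with ${\bf q}=0$ is
\be
J^\mu=\frac{\rho_0}{4}\,\big[A^\mu(k)+A^\mu(-k)\big]\,,
\label{Jsum}
\ee
\be
A^\mu(k)=\sum_p\left[
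\frac{\langle g|{\cal J}^\mu|p\rangle\langle p|H_k|e_x\rangle}{E_e-\omega-E_p}
+\frac{\langle g|H_k|p\rangle\langle p|{\cal J}^\mu|e_x\rangle}{E_e-q_0-E_p}\right].
\label{A}
\ee
The sum runs over a complete set of atomic states. The operator $H_k$ describes
the emission of a photon into the wave $E_0\hat{\bf x}\,e^{ikz}$ and includes all
multipoles. For the moment ${\cal J}^\mu$ is the space integral of any one of the
weak currents of the atom, vector or axial. The following three facts hold.\\
i) A rotation by $\pi$ about the $z$ axis leaves $|g\rangle$ unchanged and
reverses the signs of $|e_x\rangle$, $H_k$, ${\cal J}^x$ and ${\cal J}^y$.
Thus $A^x=A^y=0$.\\
ii) A rotation by $\pi$ about the $x$ axis leaves $|g\rangle$, $|e_x\rangle$ and
${\cal J}^0$ unchanged, takes $H_k$ into $H_{-k}$ and reverses the sign of
${\cal J}^z$. Thus $A^0(-k)=A^0(k)$ and $A^z(-k)=-A^z(k)$, and the $z$ component
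cancels in eq.~(\ref{Jsum}).\\
iii) For a vector current ${\cal J}^0$ is a conserved charge $Q$, which is the
same in all the states. The two terms in eq.~(\ref{A}) are then
$\pm Q\langle g|H_k|e_x\rangle/q_0$, and they cancel (cf.\ \cite{YS}).

The spinless nucleus has no axial current. What remains is the electron axial
charge, ${\cal J}^0=Q_5=\int d^3x\,e^\dagger\gamma_5e$, and
\be
J^\mu=\frac{\rho_0}{2}\,\big(A^0(k),\,{\bf 0}\big)\,,\qquad
q^\mu=(\epsilon_{eg}-\omega,\,{\bf 0})\,.
\label{pure}
\ee
Equation (\ref{main}) therefore applies, with $\sqrt s=\epsilon_{eg}-\omega$. The
derivation used no atomic wave functions and no non-relativistic approximation.

The surviving amplitude is allowed. Since $Q_5$ is a pseudoscalar, the first term
in eq.~(\ref{A}) proceeds through the levels of angular momentum 0 whose parity
is opposite to that of $|g\rangle$, and these are reached from $|e\rangle$ by an
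E1 transition. In an even isotope of Yb one can use \cite{NIST}
\be
|e\rangle=(5d6s)\,^3D_1\,,\qquad |p\rangle=(6s6p)\,^3P_0\,,\qquad
|g\rangle=(6s^2)\,^1S_0\,,
\ee
with $\epsilon_{eg}=3.036$~eV and $\epsilon_{pg}=2.143$~eV. Pair energies up to
2.02~eV are accessible, and $\sqrt s=2$~eV corresponds to $\omega=1.036$~eV. The
$^3D_1$ level lives for 329~ns \cite{Beloy}, so the operation has to be pulsed.
The symmetry argument applies equally to the metastable levels $(6s5d)\,^3D_1$ of
Ba and $2\,^3S_1$ of He, for which $\sqrt s<0.75$~eV and $\sqrt s<13$~eV,
respectively.

The coherence in eq.~(\ref{standing}) can be prepared by two-photon absorption.
Take $\omega_1+\omega_2=\epsilon_{eg}$ with $0<|\omega_1-\omega_2|<k$. Since
$k<\epsilon_{eg}$, there are two non-collinear wave vectors in the $y$--$z$ plane
with lengths $\omega_{1,2}$ and sum $k\hat{\bf z}$. Let both beams be polarised
in this plane. The E1$\times$E1 amplitude between angular momenta 0 and 1 is
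proportional to the vector product of the polarisations, which points along
$\hat{\bf x}$. Hence only $|e_x\rangle$ is excited, with the phase $e^{ikz}$. A
second pair of beams supplies $e^{-ikz}$. If it divides $\epsilon_{eg}$
differently, the mixed combinations of beams are off resonance.

No fine tuning is required. For arbitrary $q$ and $J$, the boost to the rest
frame of the pair gives
\be
s|J_T|^2=s|{\bf J}_\perp|^2+\big|q_0J_\parallel-|{\bf q}|J^0\big|^2
\le\big|q_0{\bf J}-{\bf q}J^0\big|^2\,,
\ee
where the components refer to the direction of ${\bf q}$. Equation (\ref{total})
with $J_L=0$ shows that $T_\ell+T_H\le s/4$. The unwanted spin-one emission thus
adds at most $|q_0{\bf J}-{\bf q}J^0|^2/4$ to $R$. This is small compared with
$\mS^2|J^0|^2/4$ provided that
\be
|{\bf q}|\ll\mS\cong0.05~{\rm eV}\cong(4~\mu{\rm m})^{-1}\,,\qquad
\frac{|{\bf J}|}{|J^0|}\ll\frac{\mS}{q_0}\cong0.025\,.
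\label{tol}
\ee
The first condition asks for a target profile which is smooth on the scale of a
few $\mu$m, and for beams aligned to much better than 50~mrad. The second limits
the imbalance between the two directions in eq.~(\ref{standing}).

There is also an approximate version with travelling waves. For
${\bf p}_{eg}={\bf k}$ one has $J^\mu=\rho_0A^\mu(k)$, and the facts i) and iii)
still hold. The component $A^0$ has a pole at zero detuning
$\delta=\omega-(E_e-E_p)$. The component $A^z$ has none, because a vector
operator cannot connect two levels of angular momentum 0. Hence
$A^z/A^0=O(\delta)$, and eq.~(\ref{tol}) is satisfied for small enough $\delta$.

\subsection{The Number of Events and the Absolute Rate}

We compare the two methods under the same ideal conditions, with no QED
background and a known three-neutrino rate. Let ${\cal N}_b$ and ${\cal N}_b^0$
be the expected numbers of events at the setting $b$ with and without sterile
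neutrinos, and put $u_b={\cal N}_b/{\cal N}^0_b$ and ${\cal N}=\sum_b{\cal N}_b$.
We use the standard asymptotic expression for the median significance
\cite{Cowan},
\be
Z^2=2\sum_b{\cal N}_b^0\,\big(u_b\ln u_b-u_b+1\big)\,.
\ee
It is only approximate when ${\cal N}\sim10$.

For a spin current, away from the light neutrino thresholds ($\mb^2/s\to0$),
eq.~(\ref{total}) gives $1-2\Theta/3\le u_b\le1$. Taylor's theorem at $u=1$ gives
$2(u\ln u-u+1)\le(1-u)^2/u$ for $u\le1$. It follows that
$Z^2\le\sum_b{\cal N}_b(1/u_b-1)^2$, and so, for any choice of the settings,
\be
{\cal N}\ge Z^2\Big(\frac{3}{2\Theta}-1\Big)^2\,.
\label{Nspin}
\ee
In the spin-zero channel one setting suffices. Neglecting the $O(\Theta)$ change
of $L_\ell$ we have $u=1+r$ with $r\ge r_{\min}$, and
\be
{\cal N}=\frac{Z^2}{2}\Big[\ln(1+r)-\frac{r}{1+r}\Big]^{-1}\,,
\label{Nzero}
\ee
which decreases with $r$. Table~\ref{tab} lists its values at $r=r_{\min}$. They
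lie below the limit (\ref{Nspin}) by factors between $10^3$ and $6\times10^4$.
The demands on systematic errors are relaxed as well. The three-neutrino rate
must be known with a relative error small compared with $r$, instead of
$2\Theta/3$.

Fewer events need not mean a shorter experiment, because $Q_5$ is suppressed by
the electron velocity. The rest of this subsection is an order of magnitude
estimate, on which the preceding results do not depend. If the spin-orbit
interaction is neglected,
\be
Q_5\cong\sum_a\frac{\boldsymbol\sigma_a\cdot{\bf p}_a}{m_e}
=i\Big[H,\sum_a\boldsymbol\sigma_a\cdot{\bf r}_a\Big]
\ee
(for the relativistic form see \cite{Roberts}). With a common radial function for
the $6s6p$ levels, the matrix element of
$\sum_a\boldsymbol\sigma_a\cdot{\bf r}_a$ between $^1S_0$ and $^3P_0$ equals in
magnitude the reduced dipole matrix element between $^1S_0$ and $^1P_1$. The
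reduced matrix elements for $^1S_0$--$^1P_1$, $^3P_0$--$^3D_1$ and
$^1S_0$--$^3P_1$ are 4.15, 2.77 and 0.542 atomic units \cite{Beloy}. The first
gives $v=|\langle g|Q_5|p\rangle|\sim2.4\times10^{-3}$.

Let $E$ be the amplitude of a travelling wave with the same mean intensity as the
trigger, and let $a_0$ be the Bohr radius. Keeping only the $^3P_0$ level, at
$\sqrt s=2$~eV ($\delta=0.14$~eV) we find
\be
|J^0|\sim\frac{v}{\sqrt2\,\delta}\,\frac{2.77}{\sqrt3}\,ea_0E\rho_0
\cong0.019\,\frac{ea_0E\rho_0}{\rm eV}\,.
\ee
The spin transition of \cite{DP}, at $\omega=0.8$~eV, has
\be
|{\bf J}|\cong2\sqrt{\frac23}\;\frac{0.542}{\sqrt3}\,
\frac{ea_0E\rho_0}{1.43~{\rm eV}}\cong0.36\,\frac{ea_0E\rho_0}{\rm eV}\,.
\ee
At equal $n$, ${\cal V}$, $\rho_0$ and $E$, the ratio of the two counting rates is
then about $3\times10^{-3}(1+r)\,\mS^2/(1.4~{\rm eV^2})$. For the NH Dirac entries
of Table~\ref{tab}, the live time is some 3--10 times longer than the minimum
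for that spin transition with an exactly known normalisation.

In the travelling wave version with $\delta=3$~meV the rate would be about
$5\times10^3$ times higher, which would reverse the comparison. However, all
these estimates require $ea_0E\ll\delta$, i.e., fields below the maximal one
assumed in \cite{DP}, and a spin transition could profit from a resonance too.
We therefore claim no general gain in live time.

\section{Summary and Conclusions}

We have studied the emission of sterile neutrinos in RENP for an arbitrary atomic
current in the ``$3+N$'' scheme. With any spin transition, the ratio of the heavy
to the light neutrino rates is at most approximately $2\Theta/3$. The per cent
level effect found in \cite{DP} thus cannot be increased by a different choice of
atom, polarisation or kinematics within that class of transitions.

The situation changes when the pair is emitted with zero angular momentum. The
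light neutrino rate is then bounded by the sum of the squared light masses, and
the ratio is of the order of $\Theta m_4^2/\mS^2$. The lower limit (\ref{main})
holds for Dirac and Majorana neutrinos and for all values of the phases. For
$m_4=1$~eV, $\sqrt s=2$~eV and NH Dirac neutrinos, $\nu_4$ dominates the photon
rate if $\Theta>6\times10^{-3}$, and still gives an 18\% effect at
$\Theta=10^{-3}$. A standing wave coherence and trigger, acting on a $1\to0$
transition without change of parity, select this channel by symmetry.

The enhancement concerns only the states which can be emitted, $m_h<\sqrt s$. It
removes the need for high precision, but not the other difficulties of RENP. The
absolute rates remain very small \cite{Song}, and our value of the Yb axial charge
matrix element should be replaced by a many-body calculation. As in \cite{DP}, we
have counted the events in which a photon is added to the trigger mode. We have
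not treated the absorption and propagation of the trigger light, or the
macro-coherent QED backgrounds \cite{QED}. These backgrounds would have to be
reduced below the helicity suppressed rate, which is a stronger requirement than
in the case of the spin current.

\end{document}
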